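\documentclass[11pt]{article}

\usepackage{amsthm,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{obs}{Observation}
\newtheorem{ques}{Question}

\newcommand{\HS}{Hajnal--Szemer\'{e}di}

\title{Short proofs of two weighted \HS\ theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Give the edges of $K_n$ weights in $[0,1]$, and call a $K_r$-factor heavy if
each of its cliques has weight at least $t\binom r2$. Balogh, Kemkes, Lee and
Young proved that the minimum weighted degree needed to force a heavy
$K_r$-factor is $(\frac1r+(1-\frac1r)t+o(1))n$ when $t$ is small in terms of
$r$, and is at most $(\frac{1+t}{2}+o(1))n$ for every $t$. In this note we
prove each of these theorems by taking an optimal factor and exchanging one
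pair of vertices. The proofs use only averaging and apply to every $n$
divisible by $r$. For small $t$ we obtain the exact threshold, in a wider
range of $t$.
\end{abstract}

\section{Introduction}

A $K_r$-factor of a graph is a partition of its vertex set into cliques of
size $r$. The \HS\ theorem \cite{HS} says that an $n$-vertex graph has such a
factor as soon as $r$ divides $n$ and all degrees are at least
$(1-\frac1r)n$. Balogh, Kemkes, Lee and Young \cite{BKLY} asked for an
analogue in which the edges carry weights and every clique of the factor must
have large weight.

To state their problem, fix an integer $r\ge2$ and a real $t\in(0,1]$.
Throughout the note $k$ is a positive integer, and
\[ n=rk, \qquad T=t\binom r2 . \]
Given $w\colon E(K_n)\to[0,1]$, the weighted degree of a vertex is the total
weight of the edges containing it, and $\delta_w(K_n)$ is the least weighted
degree. A $K_r$-factor is \emph{heavy} if each of its $k$ cliques has total
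edge weight at least $T$. Let $\delta(r,t,n)$ be the supremum of
$\delta_w(K_n)$ over all $w$ that admit no heavy $K_r$-factor, and let
$\delta(r,t)=\limsup_{n\to\infty}\delta(r,t,n)/n$.

There are two theorems in \cite{BKLY}. The first (Theorem~3.1 of the long
version) says that for each $r\ge3$ there is a $t_r>0$ such that
\begin{equation}\label{eq:small}
 \delta(r,t)=\frac1r+\left(1-\frac1r\right)t \qquad\text{for } 0<t<t_r.
\end{equation}
The second (Theorem~3.4 there) says that for each $r\ge3$,
\begin{equation}\label{eq:all}
 \frac1r+\left(1-\frac1r\right)t\le\delta(r,t)\le\frac{1+t}{2}
 \qquad\text{for } 0<t\le1.
\end{equation}
The proof of \eqref{eq:small} in \cite{BKLY} establishes five structural
facts about a largest family of disjoint heavy cliques, and ends with a
weighted count of cliques. The upper bound in \eqref{eq:all} is proved by
induction on $r$, using a random partition, the Chernoff--Hoeffding
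inequalities and Hall's theorem. The authors conjectured that
\eqref{eq:small} holds for all $t$. This was confirmed with the absorbing
method for $r=3$ by Balogh, Molla and Sharifzadeh \cite{BMS}, and for $r=4$
by Sun, Wei and Yang \cite{SWY}. We know of no other proofs of
\eqref{eq:small} or \eqref{eq:all} for general $r$.

Here we give short, self-contained proofs of both theorems. We work from the
start with a partition of \emph{all} the vertices into $r$-sets, heavy or
not. It then suffices to look at two parts at a time. For \eqref{eq:small} we
maximize the weight of the lightest part, and for \eqref{eq:all} we maximize
the total weight.

Improving a spanning subgraph by exchanging two vertices is a classical idea,
familiar from the packing theorem of Sauer and Spencer \cite{SS}. More
recently, Banerjee and Hollom \cite{BH} perturbed an optimal $K_r$-factor to
find color-balanced factors, and DeBiasio \cite{D} derived the \HS\ theorem
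from an optimal bipartition. From \cite{BKLY} we take the lower bound
construction, and also the idea that for small $t$ a small piece of a clique
can supply all the required weight. That piece is one edge in \cite{BKLY},
and the edges at one vertex here.

We write $w(X)$ for the total weight of the edges inside a vertex set $X$,
and $w(X,Y)$ for the total weight of the edges between disjoint sets $X$ and
$Y$. Braces around single vertices are omitted. If $A$ and $B$ are disjoint
$r$-sets, then \emph{exchanging} $a\in A$ and $b\in B$ replaces them by
$A-a+b$ and $B-b+a$. Note that $w(A-a+b)=w(A-a)+w(A-a,b)$. Counting how often
each edge occurs gives
\begin{equation}\label{eq:count}
 \sum_{a\in A}w(A-a)=(r-2)\,w(A),\qquad
 \sum_{a\in A}w(A-a,B)=(r-1)\,w(A,B).
\end{equation}

\section{Lower bound}

For completeness we recall the construction from \cite{BKLY}.

\begin{proposition}\label{prop:lower}
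For all $r\ge2$, $t\in(0,1]$ and $n=rk$,
\[ \delta(r,t,n)\ge k-1+t(n-k)
   =\left(\frac1r+\left(1-\frac1r\right)t\right)n-1. \]
\end{proposition}
\begin{proof}
Fix $t'\in[0,t)$ and a set $U$ of $k-1$ vertices. Give weight $1$ to the edges
meeting $U$ and weight $t'$ to the others. In any $K_r$-factor one of the $k$
cliques misses $U$, and its weight is $t'\binom r2<T$. The minimum weighted
degree is $k-1+t'(n-k)$. Now let $t'$ tend to $t$.
\end{proof}

\section{Upper bound}

\subsection{Small $t$: maximizing the lightest clique}

The following lemma says that if two $r$-sets are joined by enough weight,
then a single exchange can repair the lighter one without spoiling the other.
Its statement is symmetric in $A$ and $B$.

\begin{lemma}\label{lem:exchange}
Suppose that $\mu\le T\le\frac1{r-1}$. Let $A$ and $B$ be disjoint $r$-sets
with
\[ w(A)\ge\mu,\qquad w(B)\ge\mu,\qquad w(A,B)>r+2T. \]
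Then some exchange produces two sets of weight greater than $\mu$.
\end{lemma}
\begin{proof}
If there are $a\in A$ and $b\in B$ with $w(a,B)>1+T$ and $w(A,b)>1+T$, then
we exchange them. Since $w(ab)\le1$, both new sets have weight greater
than~$T$.

So by symmetry we may assume that $w(a,B)\le1+T$ for all $a\in A$. It follows
that every $a\in A$ satisfies
\[ w(a,B)=w(A,B)-w(A-a,B)>r+2T-(r-1)(1+T)\ge2T. \]
Let $f(a)\in B$ be the other end of a heaviest edge from $a$ to $B$. Any other
edge from $a$ to $B$ carries at most half of $w(a,B)$, so
\begin{equation}\label{eq:safe}
 w(B-b+a)\ge w(a,B-b)>T \qquad\text{for all } b\in B-f(a).
\end{equation}
We sum the weight of the other new set over these $r(r-1)$ exchanges. Using
$w(A-a,f(a))\le r-1$ and then \eqref{eq:count}, we get
\begin{align*}
 \sum_{a\in A}\ \sum_{b\in B-f(a)}w(A-a+b)
 &\ge\sum_{a\in A}\Big((r-1)\,w(A-a)+w(A-a,B)-(r-1)\Big)\\
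 &=(r-1)\Big((r-2)\,w(A)+w(A,B)-r\Big)\\
 &>(r-1)\big((r-2)\mu+2T\big)\ \ge\ r(r-1)\mu.
\end{align*}
Hence one of these exchanges also has $w(A-a+b)>\mu$.
\end{proof}

This gives \eqref{eq:small} in an exact form.

\begin{theorem}\label{thm:small}
Let $r\ge2$ and $0<t\le\frac{2}{r(r-1)^2}$. For every $n=rk$ we have
$\delta(r,t,n)=k-1+t(n-k)$. In particular,
\[ \delta(r,t)=\frac1r+\left(1-\frac1r\right)t. \]
\end{theorem}
\begin{proof}
The condition on $t$ says that $T\le\frac1{r-1}$. By
Proposition~\ref{prop:lower}, it is enough to find a heavy $K_r$-factor when
$\delta_w(K_n)\ge k-1+t(n-k)$, that is, when
$r\,\delta_w(K_n)\ge r(k-1)+2Tk$.

Choose a $K_r$-factor in which the least weight $\mu$ of a clique is as large
as possible and, subject to this, as few cliques as possible have weight
$\mu$. Suppose that $\mu<T$, and let $A$ be a clique of the factor with weight
$\mu$. The edges leaving $A$ have total weight at least
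\[ r\,\delta_w(K_n)-2\mu>(k-1)(r+2T). \]
Therefore one of the other $k-1$ cliques, say $B$, has $w(A,B)>r+2T$. By
Lemma~\ref{lem:exchange} we can replace $A$ and $B$ by two cliques of weight
greater than $\mu$. This contradicts the choice of the factor.
\end{proof}

For comparison, the value of $t_r$ reported in \cite{BKLY} is
$4/\big(\binom r2(r^3-r^2-2r+4)\big)$, which is smaller than
$\frac{2}{r(r-1)^2}$ for every $r\ge3$.

\subsection{General $t$: maximizing the total weight}

To prove \eqref{eq:all} we average over all exchanges.

\begin{theorem}\label{thm:all}
Let $r\ge2$, $t\in(0,1]$ and $n=rk$. If $\delta_w(K_n)\ge\frac{1+t}{2}n-1$,
then every $K_r$-factor of maximum total weight is heavy. Consequently,
\[ \frac1r+\left(1-\frac1r\right)t\le\delta(r,t)\le\frac{1+t}{2}. \]
\end{theorem}
\begin{proof}
Let $A$ be a clique of such a factor, and write $w(A)=\alpha\binom r2$, where
$\alpha\in[0,1]$. Let $B$ be any other clique of the factor. None of the
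$r^2$ exchanges between $A$ and $B$ increases $w(A)+w(B)$. Summing over them
with the help of \eqref{eq:count} gives
\[ r(r-2)\big(w(A)+w(B)\big)+2(r-1)\,w(A,B)\le r^2\big(w(A)+w(B)\big). \]
Since $w(B)\le\binom r2$, this implies
\[ w(A,B)\le\frac{r}{r-1}\big(w(A)+w(B)\big)\le\frac{1+\alpha}{2}\,r^2. \]
Averaging the weighted degrees of the vertices of $A$, we obtain
\[ \delta_w(K_n)\le\alpha(r-1)+\frac{1+\alpha}{2}(n-r)
   =\frac{1+\alpha}{2}\,n-1-\frac{(r-2)(1-\alpha)}{2}. \]
The degree hypothesis now forces $\alpha\ge t$, so the factor is heavy. Thus
$\delta(r,t,n)\le\frac{1+t}{2}n-1$, and Proposition~\ref{prop:lower} supplies
the lower bound.
\end{proof}

\subsection{Open question}

The proofs of \eqref{eq:small} and \eqref{eq:all} are complete. We close by
examining how far Lemma~\ref{lem:exchange} can be pushed. For $r\ge6$, its
range can be widened by averaging over only part of $A$.

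\begin{obs}
Lemma~\ref{lem:exchange} remains true with $\frac14$ in place of
$\frac1{r-1}$. Hence the conclusion of Theorem~\ref{thm:small} also holds for
$0<t\le\frac{1}{2r(r-1)}$.
\end{obs}
\begin{proof}
Call a vertex of $A$ or $B$ \emph{active} if it sends weight greater than $2T$
to the other set. If each set had at most one active vertex, we would have
$w(A,B)\le1+4T(r-1)\le r$. So we may assume that the set $S$ of active
vertices of $A$ has size $s\ge2$. Then
\[ w(S,B)-s>2T+(1-2T)(r-s)\ge2T(r-s+1). \]
For $a\in S$ define $f(a)$ as before, so that \eqref{eq:safe} holds. Using
$w(A-a+b)\ge w(A-a)+w(S-a,b)$ and $(s-1)(r-s+1)\ge r-1$, we get
\begin{align*}
 \sum_{a\in S}\ \sum_{b\in B-f(a)}w(A-a+b)
 &\ge(r-1)(s-2)\,w(A)+(s-1)\big(w(S,B)-s\big)\\
 &>(r-1)\big((s-2)\mu+2T\big)\ \ge\ s(r-1)\mu.
\end{align*}
So one of these $s(r-1)$ exchanges works. The proof of
Theorem~\ref{thm:small} is unchanged.
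\end{proof}

On the other hand, the lemma fails for $r\ge3$ and $\mu=T=1$. Give weight $1$
to one edge $a_1a_2$ of $A$, weight $1/\binom r2$ to each edge of $B$, weight
$\frac9{10}$ to each edge between $\{a_1,a_2\}$ and $B$, and weight $0$ to all
other edges. Then $w(A)=w(B)=1$ and $w(A,B)=\frac95r>r+2$. An exchange
involving $a_1$ or $a_2$ lowers the weight of $A$, and any other exchange
lowers the weight of $B$.

As far as we know, the conjecture of \cite{BKLY} is still open for $r\ge5$.
Theorem~\ref{thm:small} suggests asking for an exact version of it.

\begin{ques}
Is $\delta(r,t,n)=k-1+t(n-k)$ for all $r\ge3$, $t\in(0,1]$ and $n=rk$?
\end{ques}

\end{document}
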